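\documentclass{amsart}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Aw}{\mathcal{A}_{\mathrm{w}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\hp}{\hat\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\df}{def}

\begin{document}
\title[An infinite-dimensional weak attractor]{A non-compact, infinite-dimensional weak attractor for the Navier-Stokes equations on a closed manifold}
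\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed real-analytic Riemannian manifold of high dimension and an analytic time-independent force for which the weak global attractor of the incompressible Navier-Stokes equations is not compact in $L^2$ and contains discs of every dimension. Both properties come from a family of smooth time-periodic solutions with the same force and viscosity. The limit of this family is a periodic Leray-Hopf solution that blows up once in each period, losing a fixed amount of energy each time. Consequently, the mean energy equality and forward uniqueness both fail on the attractor.
\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid driven by a steady force is expected to settle on a compact set with finitely many degrees of freedom. For the two-dimensional Navier-Stokes equations (NSE) this is a theorem. In higher dimensions one has only the weak global attractor $\Aw$ of Foias and Temam \cite{FT}, which is compact in the weak topology of $L^2$. What is known beyond this is conditional. Strong compactness follows if the weak solutions are strongly continuous (Ball \cite{B}, Rosa \cite{R}, Cheskidov and Foias \cite{CF}). In three dimensions, invariant sets bounded in $H^1$ have finite dimension (Constantin, Foias, and Temam \cite{CFT}). A related question is whether long-time averages satisfy the energy equality \cite{FMRT}.

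Cheskidov \cite{C} examined the attractor for the dyadic model of Katz and Pavlovi\'c. He proved blow-up for dissipation degrees $\alpha<1/3$, which corresponds to dimensions above four, and showed that $\Aw$ is a strongly compact strong attractor for $\alpha\ge1/2$. He asked whether $\Aw$ is bounded in the enstrophy norm, whether its trajectories are continuous, and whether a compact attractor exists for $\alpha<1/2$. The range of regularity for that model was later extended in \cite{BMR,Z}, and blow-up with three-dimensional scaling was found in other models \cite{T1,P,CDP}. For the 3D NSE themselves, blow-up under a smooth force was recently announced by OpenAI \cite{O}; see also Lei and Ren \cite{LR}. That force depends on time and is adapted to a single singular instant, so the construction does not describe the attractor of an autonomous system.

Here we consider these questions for the true NSE on a closed Riemannian manifold $M$:
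\begin{equation}\label{NSE}
\partial_t u+\nabla_u u+Au+\nabla P=g,\qquad \dv u=0 .
\end{equation}
The operator $A=2\Def^*\Def$ is the viscous operator of Ebin and Marsden \cite{EM}, and the viscosity is normalized to one. We construct a real-analytic $M$ and a real-analytic, time-independent $g$ for which
\begin{enumerate}
\item $\Aw$ is not compact in $L^2$, so no compact global attractor exists (Theorem~\ref{t:noncompact});
\item $\Aw$ contains embedded discs of every dimension (Theorem~\ref{t:dimension});
\item $\Aw$ contains a periodic Leray-Hopf solution that blows up and loses energy in every period (Theorem~\ref{t:blowup}), and whose continuation past the blow-up is not unique (Corollary~\ref{c:nonunique}).
\end{enumerate}
The first two statements come from smooth solutions alone, so they survive any restriction of the class of weak solutions. The dimension of $M$ is very large and we do not estimate it. Curvature is used essentially, and nothing is claimed about the flat three-dimensional problem.

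The proof rests on an exact reduction of \eqref{NSE} to a system on a torus, in which a matrix field can move energy freely among the components of the velocity. The only real constraint is then the scalar equation for the energy density. We solve it first as a strict inequality, and then remove the surplus by a finite algebraic construction.

Several ideas are borrowed. Designing a manifold to carry prescribed dynamics is due to Tao \cite{T2,T3}, who did this for the Euler equations and proposed it as a route to blow-up. Torres de Lizaur \cite{TL} used polynomials on a sphere to make a given ODE quadratic. Absorbing a surplus by a fast spiral goes back to Nash \cite{N1}, and starting from a strict subsolution is familiar from De Lellis and Sz\'ekelyhidi \cite{DS}. No infinite iteration is needed here.

Section~\ref{s:setting} fixes the definitions, and Section~\ref{s:model} derives the reduced model. In Section~\ref{s:profile} we build a profile in which an oscillating pressure concentrates energy at a point and releases it again. Section~\ref{s:exact} turns the profile into exact solutions. The blow-up is analyzed in Section~\ref{s:blowup} and the attractor in Section~\ref{s:attractor}.

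\section{Functional setting}\label{s:setting}

We identify vector fields with one-forms. On divergence-free fields
\[
A=\dd^*\dd-2\Ric=\nabla^*\nabla-\Ric .
\]
Its kernel consists of the Killing fields, which play the role of the constants on a flat torus. Let $H$ be the space of divergence-free $L^2$ fields orthogonal to the Killing fields, with scalar product $(\cdot,\cdot)$ and norm $|\cdot|_H$. On $V=H\cap H^1$ put $\|u\|^2=2\int_M|\Def u|^2$. By Korn's inequality this norm is equivalent to the $H^1$ norm. We take $g\in H$, so that \eqref{NSE} preserves $H$.

\begin{definition}
A Leray-Hopf solution on an interval $I$ is a weakly continuous function $u:I\to H$ in $L^2_{\rm loc}(I;V)$ that solves \eqref{NSE} in the sense of distributions and satisfies
\begin{equation}\label{EI}
|u(t)|_H^2+2\int_{t_0}^t\|u\|^2\,d\tau\le|u(t_0)|_H^2+2\int_{t_0}^t(g,u)\,d\tau
\end{equation}
for almost every $t_0\in I$ and all $t\ge t_0$ in $I$. The weak global attractor is
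\[
\Aw=\{u(0):\ u\text{ is a Leray-Hopf solution on }\R\text{, bounded in }H\}.
\]
\end{definition}

In any dimension, the Galerkin method gives for each datum in $H$ a bounded Leray-Hopf solution on $[0,\infty)$ for which \eqref{EI} also holds at $t_0=0$. The set $\Aw$ is the minimal weakly closed, weakly attracting set (see \cite{FT,CF} and \cite[Section 6]{C}), but we use only the definition above.

\section{Reduced model}\label{s:model}

Let $\T^d=(\R/2\pi\mathbb Z)^d$, and let $\psi_1,\dots,\psi_{2d}$ be the functions $\cos x_i$, $\sin x_i$. Thus $\sum_j\nabla\psi_j\otimes\nabla\psi_j=I$. The unknowns of the model are functions of $(x,t)\in\T^d\times\R$: a velocity $v$, a pressure $p$, a vector $m=(m_0,\dots,m_{2d},\bar m)\in\R^N$, and an antisymmetric matrix $c\in\mathfrak{so}(N)$.

The parameters are $\gamma>1$, $\mu>0$, a vector $g_0\in\R^N$, a scalar product $\Gamma$ on $\mathfrak{so}(N)$, a linear map $T:\R^N\to\mathfrak{so}(N)$, and a constant positive definite matrix $\bar G$. Define $T^*$ and the symmetric matrix $G(x)$ by $T^*c\cdot m=\Gamma(c,Tm)$ and
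\begin{equation}\label{G}
G(x)m\cdot m=m_0^2+\sum_{j=1}^{2d}(m_j-\psi_j(x)m_0)^2+\bar G\bar m\cdot\bar m .
\end{equation}
The determinant of $G$ is constant. Put
\[
L=\partial_t+v\cdot\nabla-\Delta+\gamma,\qquad
L_Gm=(\partial_t+v\cdot\nabla+\gamma)m-G^{-1}\dv(G\nabla m),
\]
and $\Nc(v)=Lv-v$. The model is
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\mu^2\Nc(v)+\nabla p=-\tfrac12(\nabla G)m\cdot m,\qquad \dv v=0,\\
&L_Gm=c\,Gm+\mu G^{-1}T^*c+g_0,\\
&Lc=Tm .
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{t:lift}
For every $d$ there is $\gamma>1$ with the following property. Fix $N$ and $g_0$, and let $(\bar G,\Gamma,T)$ range over a compact set of admissible parameters. For all sufficiently small $\mu$ there are a closed analytic Riemannian manifold $M=\T^d\times Y\times S^1$, an analytic $g\in H$, and an injective linear map $(v,m,c)\mapsto u\in H$, defined pointwise in $x$ on smooth triples with $\dv v=0$, such that:
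\begin{enumerate}
\item[(a)] The volume form of $M$ is a product, and
\[
|u|^2=|v|^2+\mu^{-2}Gm\cdot m+\mu^{-1}\Gamma(c,c).
\]
\item[(b)] Solutions of \eqref{model} are mapped to solutions of \eqref{NSE} with $P=\mu^{-2}p$. The same is true for the linearized equations.
\item[(c)] The last circle, with coordinate $z$, is a flat Riemannian factor. The field $u$ is independent of $z$ and orthogonal to $\partial_z$, and $u\cos jz\in H$ for all integers $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The manifold.} Let $Z$ have the basis $\alpha_i,\beta_i$, $0\le i<N$, and let $\mathfrak g^*=Z\oplus\Lambda^2Z\oplus\R\vartheta$. We write $[\omega]$ for $\omega\in\Lambda^2Z$ regarded as an element of $\mathfrak g^*$. Put $\dd_0Z=0$ and $\dd_0[\omega]=\omega$. Let $\Ds\alpha_i=\beta_i$, $\Ds\beta_i=0$, and extend $\Ds$ to $\Lambda^2Z$ by the Leibniz rule. Since $\Ds$ commutes with $\dd_0$, the structure equations
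\[
\dd\vartheta=0,\qquad \dd w=\dd_0w+\vartheta\wedge\Ds w\quad(w\in Z\oplus\Lambda^2Z)
\]
satisfy $\dd^2=0$. They define a nilpotent Lie algebra with rational structure constants. By Malcev's theorem \cite{M}, its simply connected group has a compact quotient $Y_0$. The elements of $\mathfrak g^*$ are one-forms on $Y_0$.

Let $W\subset\mathfrak g^*$ be the space of forms
\[
w=\mu^{-1}\sum_i m_i\alpha_i+\sum_{i<j}c_{ij}[\alpha_i\wedge\alpha_j],
\]
and let $W'$ be spanned by the forms $[\alpha_i\wedge\beta_j+\alpha_j\wedge\beta_i]$ and $[\beta_i\wedge\beta_j]$. Then $\Ds$ is injective on $W$, and
\[
\mathfrak g^*=W\oplus\Ds W\oplus W'\oplus\R\vartheta,\qquad \Ds(\Ds W\oplus W')\subset W' .
\]
Declare the four summands orthogonal, with $|\vartheta|=1$. On $W'$ use $\mu^{-1}$ times a fixed scalar product. For $w\in W$ put
\begin{gather*}
|w|^2=\mu^{-2}G(x)m\cdot m+\mu^{-1}\Gamma(c,c),\qquad
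\mathcal Q(w)=|w|^2-2\mu^{-1}\Gamma(c,Tm),\\
|\Ds w|^2=\mathcal Q(w)-|\dd_0w|^2 .
\end{gather*}
Here $|\dd_0w|^2=O(|c|^2)$ is determined by $G$ alone. Hence $|\Ds w|^2=(1+O(\mu^{1/2}))|w|^2$, which is positive definite for small $\mu$. With the flat metric on $\T^d$, this defines a metric on $\T^d\times Y_0$. Add an orthogonal circle whose length depends on $x$ in such a way that the volume form becomes independent of $x$. Call the result $(M_0,\mathsf g)$.

\emph{The equations.} Let $u=v+w(x,t)$. It is divergence-free, since $\mathfrak g$ is unimodular and the volume form is a product. The vector $\xi$ dual to $w$ is annihilated by $\Ds W$, $W'$, and $\vartheta$, while $\alpha_i(\xi)=\mu^{-1}(Gm)_i$. With $\dd_Y$ the differential along the fibre, it follows that
\[
\iota_\xi\dd_Yw=\iota_\xi\dd_0w=-\mu^{-1}\sum_i(c\,Gm)_i\alpha_i .
\]
The identity $\nabla_uu=\iota_u\dd u+\frac12\dd|u|^2$ now gives
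\begin{equation}\label{inertial}
\nabla_uu=v\cdot\nabla v+\tfrac12\mu^{-2}(\nabla G)m\cdot m+v\cdot\nabla_x w-\mu^{-1}\sum_i(c\,Gm)_i\alpha_i .
\end{equation}
The form $\dd^*\dd u$ is invariant along the fibres, so it is found by testing against invariant forms. For $w\in W$ we have $|\dd_Yw|^2=\mathcal Q(w)$. If $w'\in\Ds W\oplus W'$, then $\Ds w'\perp\Ds w$, and every term of $\dd_0w'$ has a factor $\beta_i$. Hence $\dd_Yw'\perp\dd_Yw$. Therefore $\dd^*\dd$ acts on $(v,m,c)$ by
\begin{equation}\label{hodge}
\big(-\Delta v,\ -G^{-1}\dv(G\nabla m)+m-\mu G^{-1}T^*c,\ -\Delta c+c-Tm\big).
\end{equation}

\emph{The Ricci term.} Our fields are sections of the subbundle $\mathcal E$ spanned by $T\T^d$ and the duals of $W$. We claim that $\Ric>-\kappa_0\mathsf g$ on $\mathcal E$ for small $\mu$, with $\kappa_0>0$ depending only on $d$.

Multiply the forms $[\omega]$ by $\mu^{1/2}$ and let $\mu\to0$. In the new basis $\dd_0$ tends to zero and the coefficients of the metric converge smoothly. Locally $\vartheta=\dd x_0$, and the limit metric is $\dd x_0^2+\dots+\dd x_d^2+\mathsf h(x_0,x)$, where $\mathsf h$ is a flat metric with constant determinant. Its Ricci tensor has no mixed part. The horizontal part is $-\frac14\operatorname{tr}(\mathsf h^{-1}\partial_i\mathsf h\,\mathsf h^{-1}\partial_j\mathsf h)$, and the vertical part is the endomorphism $-\frac12\sum_i\partial_i(\mathsf h^{-1}\partial_i\mathsf h)$.

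The forms $\alpha_i,\beta_i$ with $i\le2d$ give an orthogonal block of $\mathsf h$ that depends only on $d$. The complementary block is independent of $x$, and its vertical Ricci tensor is $\pm\frac12[\Ds,\Ds^*]$. On $W$ this form has norm $\frac12$, because there $\Ds$ is isometric and $\Ds^*=0$. This proves the claim.

Consequently $\mathsf b=\Ric+\kappa_0\mathsf g+C\mathsf g|_{\mathcal E^\perp}$ is an analytic metric for large $C$. Every closed analytic Riemannian manifold has an analytic isometric embedding in a Euclidean space \cite{N2}, so $\mathsf b=2\sum_j\dd f_j^2$ with analytic $f_j$. Let $M$ be the product of $M_0$ and a torus, with the metric
\[
\mathsf g+\sum_j\big(\exp(2f_j)\,\dd y_j^2+\exp(-2f_j)\,\dd\tilde y_j^2\big)+\dd z^2 .
\]
The volume form is still a product, so \eqref{inertial} and \eqref{hodge} are unchanged. The new Ricci tensor has no mixed part and equals $\Ric-\mathsf b$ on $TM_0$. Thus $Au=\dd^*\dd u+2\kappa_0u$ for our fields. Taking $\gamma=1+2\kappa_0$, and $g$ the image of $(0,g_0,0)$, we obtain (a) and (b).

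Finally, $A+j^2$ acts on our class of fields as a positive elliptic operator on $\T^d$, so it maps the class onto itself. Hence $u\cos jz$ lies in the range of $A$ and is orthogonal to the Killing fields.
\end{proof}

\section{Energy estimates for a concentrating profile}\label{s:profile}

Fix $\ell=1000$. Let $q$ be a positive integer, to be chosen in Lemma~\ref{l:algebra}, and put
\[
k=2q,\qquad d=2\ell k+1 .
\]
Take $\gamma$ from Theorem~\ref{t:lift}. Implied constants may depend on $q$. For $|\delta|\le1$ define
\[
s=\sum_{i=1}^d(1-\cos x_i),\qquad r=(\sin^2t+\delta^2+s^{2\ell})^{1/12},\qquad\theta=r^{-6},
\]
and $\kappa=\partial_tr/r=\sin 2t/(12r^{12})=O(r^{-6})$. We work on $\Omega=\{r>0\}$, which omits only the points with $x=0$, $t\in\pi\mathbb Z$, $\delta=0$. Let
\[
\zeta=\frac{r^{4\ell}}{r^{4\ell}+s^\ell},\qquad
\omega=\frac{r^\ell}{r^\ell+s^\ell},\qquad
\Phi=(r^{4\ell}+s^\ell)^{-k}.
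\]
Treating $r$ and $s$ as independent variables, put
\[
e_0=(d+2s\partial_s)\Phi=(d-2\ell k(1-\zeta))\Phi,\qquad
e_1=r^{-2d}\zeta^{d+1},\qquad e=e_0+e_1 .
\]
The density $e_1$ is a bubble of radius $r^2$ with mass of order one. The background $e_0$ satisfies
\begin{equation}\label{e0}
r^{-6k}\lesssim e_0\lesssim s^{-\ell k}\in L^1(\T^d),
\end{equation}
where the lower bound uses $s^\ell\le r^6$. For $\Pi=2e_1-r\partial_r\Phi=2e_1+4\ell k\zeta\Phi$, direct differentiation gives
\begin{equation}\label{flux}
r\partial_re+(d+2s\partial_s)\Pi=0 .
\end{equation}
We also record that
\begin{equation}\label{outer}
\zeta\le r^{2\ell},\qquad e_1\lesssim\zeta,\qquad\Pi\lesssim\zeta e\qquad\text{where } s\ge r^2 .
\end{equation}
Finally, let
\[
E=E_0-\tfrac12\sin 2t\,(r^{-6}+r^{-5}).
\]
This function is bounded, and we choose $E_0\ge2$ so that $E\ge1$.

\begin{lemma}\label{l:profile}
There are a divergence-free field $v$ and functions $p$, $\chi=O(r^4)$ on $\Omega$ such that $a=(Ee(1+\chi+\chi^2))^{1/2}$ satisfies
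\begin{gather}
|v|\lesssim r^{-6},\qquad|\nabla a|\lesssim r^{-2}a,\qquad|\nabla p|\le a^2/4,\qquad|\nabla^2p|\lesssim r^{-2}a^2,\label{bounds}\\
aLa+v\cdot\nabla p\le-a^2(c_0r^{-5}-Cr^{-4})\label{sub}
\end{gather}
with constants $c_0,C>0$. These bounds remain valid if $\theta$ is shifted by any constant.
\end{lemma}

\begin{proof}
For a function $f$, let $U_i[f]$ be the divergence of the antisymmetric tensor $(d-1)^{-1}f\,\mathbf e_i\wedge\nabla s$, that is,
\[
(d-1)U_i[f]=(f\Delta s+\nabla f\cdot\nabla s)\mathbf e_i-f\partial_i\nabla s-\partial_if\,\nabla s .
\]
This field is divergence-free.

First regard $x,r,\theta$ as independent. Let $\Sc$ be the class of trigonometric polynomials in $\theta$ that remain bounded under every $(r^2\partial_x)^\alpha(r\partial_r)^j$. Each of $\zeta,\omega,e,\Pi$ has its derivatives of this type bounded by a multiple of itself. By \eqref{flux}, \eqref{outer}, and $\zeta\lesssim\omega$, both $\Pi$ and $r\partial_re$ belong to $\omega e\Sc$. Put
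\[
U=\sum_{i=1}^dU_i[\omega]\cos i\theta\in\omega\Sc,\qquad
p_0=\Pi\sum_{i=1}^d\partial_is\,\cos i\theta .
\]
Then $|\nabla p_0|\lesssim e$ and $|\nabla^2p_0|\lesssim r^{-2}e$. Write $\langle\cdot\rangle$ for the mean in $\theta$. Since $\nabla\omega$ is parallel to $\nabla s$,
\[
2\langle p_0U\rangle=\omega\Pi\,\frac{\Delta s\,\nabla s-\nabla^2s\,\nabla s}{d-1}.
\]
For a constant $\varepsilon>0$ let
\[
Q=e^{-1}U\cdot\nabla(\varepsilon^{-1}e+2p_0)\in r^{-2}\omega\Sc ,
\]
so that $\langle Q\rangle=2e^{-1}\dv\langle p_0U\rangle$. We have
\begin{equation}\label{mean}
e^{-1}r\partial_re+\langle Q\rangle=O(r^2).
\end{equation}
Where $s\le r^2$ this follows from \eqref{flux}, because $\nabla^2s=I+O(s)$, $|\nabla s|^2=2s+O(s^2)$, and $|1-\omega|+|s\partial_s\omega|\lesssim r^\ell$. Where $s\ge r^2$, both terms are $O(\zeta)$ by \eqref{outer}. Using the mean-zero antiderivative, define
\[
\chi=\tfrac16r^6\partial_\theta^{-1}(Q-\langle Q\rangle)\in r^4\omega\Sc .
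\]

Now restore the dependence of $r$ and $\theta$ on $(x,t)$, and set
\[
v=\varepsilon^{-1}\sum_{i=1}^dU_i[\kappa\omega\cos i\theta],\qquad p=\varepsilon Ep_0 .
\]
The $x$-derivatives of $r,\theta,\kappa,E$ of orders one to three are $O(s^\ell r^{-50})$, and $\omega s^\ell\le r^\ell$. So in the presence of a factor $\omega$ these derivatives contribute only $O(r^{\ell/2})$, and the computations above remain valid up to such errors. In particular,
\[
v=\varepsilon^{-1}\kappa U+O(r^{\ell/2}),\qquad v\cdot\nabla E=O(1).
\]
Moreover, $s^{2\ell}\le r^{12}$ gives $|\nabla^jE|\lesssim r^{-j}$ for $j=1,2$. Since $a^2\ge\frac34Ee$ for every $\chi$, we can fix $\varepsilon$ so that $|\nabla p|\le a^2/4$. The rest of \eqref{bounds} follows, as does $|\Delta a|\lesssim r^{-4}a$.

Next, $\partial_t\theta=-6r^{-6}\kappa$, so
\[
\partial_t\chi=-\kappa(Q-\langle Q\rangle)+O(r^{-2}),\qquad
|v\cdot\nabla\chi|+|\chi\partial_t\chi|\lesssim r^{-4}.
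\]
Together with \eqref{mean}, this gives
\[
\frac{2(aLa+v\cdot\nabla p)}{a^2}
=\frac{\partial_tE}{E}+\kappa\Big(\frac{r\partial_re}{e}+Q\Big)+\partial_t\chi+O(r^{-4})
=\frac{\partial_tE}{E}+O(r^{-4}).
\]
Put $y=r^{-12}\sin^2t\cos^2t\in[0,1]$. Since $\cos2t=1+O(r^{12})$,
\[
\partial_tE=-(1-y)r^{-6}-(1-\tfrac56y)r^{-5}+O(1)\le-\tfrac16r^{-5}+O(1).
\]
This proves \eqref{sub}. The value of $\theta$ was never used, only its derivatives.
\end{proof}

We now define the principal components of $m$, denoted by $m^{\rm p}=(m_0,\dots,m_{2d},m_*,1)$. With $F=\nabla p+\mu^2\Nc(v)$, put
\[
m_0=\frac a2,\quad \tilde m_j=\frac{2F\cdot\nabla\psi_j}{a},\quad m_j=\tilde m_j+\psi_jm_0,\quad
m_*=a\Big(\frac34-\frac{4|\nabla p|^2}{a^4}\Big)^{1/2}\ge\frac a2 .
\]
Then $-\frac12(\nabla G)m\cdot m=\sum_j\tilde m_jm_0\nabla\psi_j=F$. So the first equation of \eqref{model} holds, whatever components are added later.

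Let $\bar G$ be the identity on the last two principal components. Let $g_0$ have a single nonzero entry $\lambda$, in the place of the constant component. Write
\[
R^{\rm p}=L_Gm^{\rm p}-g_0,\qquad \sigma=-Gm^{\rm p}\cdot R^{\rm p}\big|_{\mu=0}.
\]
At $\mu=0$ we have $(m_0,\tilde m,m_*)=a\mathbf n$ with $|\mathbf n|=1$. Using
\[
-m\cdot\dv(G\nabla m)=-\dv(Gm\cdot\nabla m)+G\nabla m\cdot\nabla m
\]
and $\nabla m_j-\psi_j\nabla m_0=\nabla\tilde m_j+m_0\nabla\psi_j$, we find
\[
-\sigma=aLa+v\cdot\nabla p+\gamma-\lambda+\Big(a^2|\nabla\mathbf n|^2-\Delta p+2m_0\sum_j\nabla\tilde m_j\cdot\nabla\psi_j+dm_0^2\Big).
\]
The bracket is $O(r^{-4}a^2)$ by \eqref{bounds}. Also, $a$ is bounded where $r$ is bounded below. By \eqref{sub} we can therefore fix $\lambda$ so that
\begin{equation}\label{surplus}
\sigma\ge a^2\quad\text{on }\Omega .
\end{equation}
This surplus has to be dissipated by the remaining components of $m$.

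\section{Existence of periodic solutions}\label{s:exact}

The remaining components will oscillate on a much finer scale. Define
\begin{gather*}
\varphi_j=r^{-q}\psi_j,\qquad \Theta_n=(2d)^{-1/2}(\cos n\varphi_j,\sin n\varphi_j)_{1\le j\le2d},\\
K=|\nabla\Theta_1|=r^{-q}\Big(\frac{1+q^2|\nabla r|^2/r^2}{2}\Big)^{1/2},\qquad b=\frac{\sqrt\sigma}{K}.
\end{gather*}
Put $\hp_i=K^{-1}\partial_i$ and $\Lc f=(bK^2)^{-1}L(bf)$. Thus $|\Theta_n|=1$, $|\hp\Theta_n|=n$, and
\begin{equation}\label{conj}
(bf)\,L(bf')=\sigma f\Lc f' .
\end{equation}

All the functions introduced so far, with $\theta$ and $\varphi_j$ entering through their sines and cosines, are regular on one real affine variety $X$. To build it, start from the product of circles for $x_i$, $2t$, $\theta$, $\varphi_j$, and a circle $\delta^2+\delta'^2=1$. Adjoin $r^{\pm1/2}$, and then successively the inverses and square roots of the positive functions that were used, each root together with its inverse. The result is nonsingular, and $\partial_t,\partial_i$ act on it as derivations by the chain rule. Let $X$ be the irreducible component that contains the image of $\Omega$.

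A point of $X(\R)$ consists of a point of $\Omega$, arbitrary values of the angles $\theta,\varphi_j$, and signs of the roots. Hence the estimates of Section~\ref{s:profile} hold on all of $X(\R)$, with $|a|$ in place of $a$.

\begin{lemma}\label{l:sphere}
Let $\Rc\subset\R[X]$ be a finitely generated algebra of functions bounded on $X(\R)$, with $r\in\Rc$ and $\Rc[1/r]=\R[X]$. Then $\Rc$ is contained in an algebra $\Pc$ of analytic functions on $X(\R)$ that is preserved by every derivation of $\Rc$ and has generators $y=(y_0,\dots,y_J)$ with $|y|=1$ and $y_0$ a nonzero constant.
\end{lemma}

\begin{proof}
We use three known results.
\begin{itemize}
\item In characteristic zero, a derivation of a finitely generated domain preserves its integral closure (Seidenberg \cite{Se}).
\item A normal variety has a functorial projective resolution. It is an isomorphism over the smooth locus and commutes with field extensions \cite[Theorem 3.36]{K}, and every vector field lifts to it \cite[Section 4]{GKK}.
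\item On a real affine variety with compact set of real points, a polynomial that is positive at these points is a sum of squares in the coordinate ring (Schm\"udgen \cite{Sc}).
\end{itemize}
Let $X'$ be the resolution of the normalization of $\operatorname{Spec}\Rc$. It is a closed subvariety of some $\operatorname{Spec}\Rc\times\mathbb P^n$, and it contains $X$ as a dense open set. Since $X'$ is smooth, $X(\R)$ is dense in $X'(\R)$. The generators of $\Rc$ are therefore bounded on $X'(\R)$, so this set is compact.

Remove from $X'$ the locus where the sum of squares of the projective coordinates vanishes. What remains is affine and has the same real points. Let $\Pc$ be its coordinate ring. It contains $\Rc$ and is preserved by the lifted derivations. If $f$ is a vector of generators and $C$ is large, then $C-1-|f|^2=|f'|^2$ for a vector $f'$ with entries in $\Pc$. Take $y=C^{-1/2}(1,f,f')$.
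\end{proof}

\begin{lemma}\label{l:algebra}
There are an integer $q$ and an algebra $\Pc=\R[y]$ as above such that:
\begin{enumerate}
\item[(a)] $\Theta_1$ has entries in $\Pc$, each $\hp_i$ preserves $\Pc$, and $\Lc+\sum_i\hp_i^2$ is the sum of a derivation of $\Pc$ and an element of $\Pc$.
\item[(b)] $1/b$ and $K^4/b$ belong to $\Pc$, and $L(K^2\Pc)\subset K^4\Pc$.
\item[(c)] $(bK^2)^{-1}R^{\rm p}$ and $\sigma^{-1}Gm^{\rm p}\cdot R^{\rm p}$ are polynomials in $\mu$ with coefficients in $\Pc$.
\item[(d)] $b/a$ and $\Nc(v)/a^2$ are $O(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d$ and $k$ grow with $q$, we need to control exponents independently of $q$. Call a function \emph{moderate} if it belongs to a finite list $h=(h_1,h_2,\dots)$ in $\R[X]$ such that $|h_i|\lesssim r^{-C}$ and each first derivative of each $h_i$ is a polynomial of degree at most $C$ in $h$. Here $C$ must be independent of $q$. The length of the list, the coefficients, and the implied constants may depend on $q$.

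Linear combinations, products of two, and derivatives of moderate functions are moderate. So are the inverse and the square root of a positive moderate function bounded below by a constant times a fixed power of $r$. A bounded function with moderate logarithmic derivatives is moderate. Each of these operations changes $C$ by an amount that depends only on $C$, and we use a fixed number of rounds of them.

The starting functions are $r^{\pm1/2}$, $\delta$, $\delta'$, and the sines and cosines of $x_i$, $2t$, and multiples of $\theta$. From these we obtain $\zeta$, $\omega$, $E$, $v$, and the logarithmic derivatives of $e_0$ and $e_1$. The bounded function $f=e_1/e$ is moderate, since $\partial f=f(1-f)\,\partial\log(e_1/e_0)$. In turn, the following are moderate:
\[
\frac{\Pi}{e},\quad\chi,\quad\frac{\partial a}{a},\quad\frac1a,\quad\frac p{a^2},\quad\frac{m^{\rm p}}a,\quad\frac{R^{\rm p}}a,\quad
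\Big(\frac{\sqrt\sigma}{a}\Big)^{\pm1},\quad r^q,\quad(r^qK)^{\pm1},\quad\frac{r^{-6q}}a .
\]
Polynomials in $\mu$ are treated coefficientwise. We have used \eqref{surplus} for $a/\sqrt\sigma$, and the last function is bounded by \eqref{e0} and $k=2q$. The function $r^na$ is also moderate for $n$ large, depending on $q$.

It follows that each of these functions is $r^q$ times a moderate one:
\begin{itemize}
\item $K^{-1}$, $K^{-2}\partial_t\varphi_j$, $1/b$, $K^4/b$, $b/a$, and $\Nc(v)/a^2$;
\item the coefficients of $\hp_i$ and the zero-order terms of $\Lc$ and $K^{-4}LK^2$, once $K^{-2}\partial_t-\sum_i\hp_i^2$ is subtracted;
\item the coefficients of $(bK^2)^{-1}R^{\rm p}$ and of $1+\sigma^{-1}Gm^{\rm p}\cdot R^{\rm p}$.
\end{itemize}
For the last item, observe that $\mu$ enters $m^{\rm p}$ only through $\mu^2\Nc(v)/a$. So the coefficients of positive powers of $\mu$ in $Gm^{\rm p}\cdot R^{\rm p}$ are themselves moderate.

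Take one list $h$, with integer constant $C$, that contains all these moderate factors, $r^{\pm1}$, and the bounded functions $\hp_i\varphi_j$. Include the inverses and roots used to build $X$, normalized as above, so that $h$ and $\Theta_1$ generate $\R[X]$. Now fix $q=3C^2$.

Let $\Rc$ be generated by $\Theta_1$, the functions $r^Ch_i$, and those $h_i$ that are bounded. Then $\Rc$ contains $r^q$ times any polynomial of degree at most $3C$ in $h$. Hence it contains all the functions in the three items above, and it is preserved by $\hp_i$ and $K^{-2}\partial_t$. Lemma~\ref{l:sphere} gives (a)--(c), and (d) follows from $q>C$.
\end{proof}

Let $\Pc_D$ be the space of polynomials of degree at most $D$ in $y$. Since $y_0$ is constant, it is spanned by the entries of the unit vector $y^{\otimes D}$. For a symmetric tensor $B=\sum B_{ij}f_i\otimes f_j$ over $\Pc$, define
\[
\df B=\sum B_{ij}f_i\Lc f_j .
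\]

\begin{lemma}\label{l:gram}
Every $h\in\Pc$ equals $\df B_h$ for a symmetric tensor $B_h$ that depends linearly on $h$. For all large $D$ there is a positive definite symmetric tensor $B$ over $\Pc_D$ with $\df B=1$.
\end{lemma}

\begin{proof}
View a tensor as a function of two points $\mathsf x,\mathsf x'\in X(\R)$. Then $\df$ applies $\Lc$ in one variable and restricts to the diagonal. Take
\[
B_h=-\tfrac14|\Theta_1(\mathsf x)-\Theta_1(\mathsf x')|^2\,(h(\mathsf x)+h(\mathsf x')).
\]
It vanishes to second order on the diagonal, so $\df B_h=|\hp\Theta_1|^2h=h$.

For a vector $f$ write $[f]=\sum_if_i\otimes f_i$. If $f$ is a scalar and $\mathbf n$ is a unit vector, then $\df[f\mathbf n]=f\Lc f+f^2|\hp\mathbf n|^2$. In particular,
\[
\df[y^{\otimes D}]=h_D:=\Lc1+D|\hp y|^2 .
\]
Put $f=1-\varepsilon_1h_{D_0}/2$ and
\[
B'=\varepsilon_1[y^{\otimes D_0}]+[n^{-1}f\Theta_n]+\varepsilon_2[y^{\otimes D}].
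\]
Then $\df B'=1+h$, where
\[
h=\tfrac14\varepsilon_1^2h_{D_0}^2+n^{-2}f\Lc f+\varepsilon_2h_D .
\]
This $h$ lies in a finite-dimensional space independent of $D_0,D,n,\varepsilon_1,\varepsilon_2$. Choose $D_0$ so that $B_h$ is a tensor over $\Pc_{D_0}$ for all $h$ in that space.

Next choose $\varepsilon_1$ small and $n\ge1/\varepsilon_1$. Let $D\ge D_0$ be so large that $f\Theta_n$ has entries in $\Pc_D$, and choose $\varepsilon_2>0$ with $\varepsilon_2D\le\varepsilon_1^2$. Then $B_h=O(\varepsilon_1^2)$ is dominated by $\varepsilon_1[y^{\otimes D_0}]$. Thus $B=B'-B_h\ge\varepsilon_2[y^{\otimes D}]$ is positive definite, and $\df B=1$.
\end{proof}

The next lemma produces the matrix $c$. Its point is that the degree of $c$ does not grow with $D$. For polynomial rings it is a known vanishing statement for Koszul homology (see \cite{BCR}).

\begin{lemma}\label{l:koszul}
Let $j\ge1$, let $D$ be large, and let $f=(f_i)$ be a basis of $\Pc_D$. If $R$ is a vector with entries in $\Pc_{D+j}$ and $f\cdot R=0$, then $R=cf$ for an antisymmetric matrix $c$ with entries in $\Pc_j$.
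\end{lemma}

\begin{proof}
We have to write $\sum_if_i\otimes R_i$ as a sum of tensors
\begin{equation}\label{kos}
f'\otimes f''h-f''\otimes f'h,\qquad f',f''\in\Pc_D,\quad h\in\Pc_j .
\end{equation}
Let $S_n$ be the homogeneous polynomials of degree $n$ in $J+1$ free variables, and let $I_n$ be the kernel of the surjection $S_n\to\Pc_n$. The ideal $\bigoplus I_n$ is finitely generated, so $I_{2D+j}=S_DI_{D+j}$ for large $D$. We can therefore lift our tensor to an element of $S_D\otimes S_{D+j}$ whose product in $S_{2D+j}$ is zero.

Regard the lift as a tensor with three groups of indices, of sizes $D$, $D$, $j$. Its full symmetrization vanishes. So it is a sum of terms $Z-\pi Z$, with $\pi$ in any generating set of the permutation group. Because $j\ge1$, the following form such a set: the permutations of the first group, the permutations of the union of the last two groups, and the exchange of the first two groups. Project back to $S_D\otimes S_{D+j}$. Terms of the first two kinds vanish, and those of the third kind give \eqref{kos}.
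\end{proof}

We can now assemble the solutions.

\begin{theorem}\label{t:periodic}
There are a closed analytic Riemannian manifold $M$, an analytic time-independent force $g\in H$, and $\pi$-periodic fields $u^\delta$, $0\le\delta\le1$, with the following properties.
\begin{enumerate}
\item[(a)] On $\{r>0\}$, the field $u^\delta$ is jointly continuous in all variables, analytic in space and time, and solves \eqref{NSE}. Moreover, $u^\delta(t)\in H$ unless $\delta=0$ and $t\in\pi\mathbb Z$.
\item[(b)] $|u^\delta|^2=\mu^{-2}a^2(1+O(r))$ for a constant $\mu>0$.
\item[(c)] For $\delta>0$, the solutions of the scalar system
\begin{equation}\label{coop}
Lm'=(m_*+\mu)c',\qquad Lc'=m'
\end{equation}
are mapped by Theorem~\ref{t:lift} to solutions of the linearization of \eqref{NSE} at $u^\delta$ with zero pressure.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:algebra} we can fix $j\ge1$ such that $\Lc\Pc_D\subset\Pc_{D+j}$ for all $D$, and $R^{\rm p}/b$ has entries in $K^2\Pc_j$ for all $\mu$. Let $\eta$ be a vector whose entries form a basis of $K^2\Pc_j$. By Lemma~\ref{l:algebra}(b),
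\[
L\eta\in b\Pc,\qquad\eta\in bK^2\Pc,\qquad\eta\cdot L\eta\in\sigma\Pc .
\]
Hence
\begin{equation}\label{hmu}
Gm^{\rm p}\cdot R^{\rm p}-\mu\,\eta\cdot L\eta=-\sigma(1+h_\mu),
\end{equation}
where $h_\mu$ is a polynomial in $\mu$ with coefficients in $\Pc$ that vanishes at $\mu=0$. Choose $D$ so large that Lemmas \ref{l:gram} and \ref{l:koszul} apply, that $\Pc_D$ contains the finitely many elements of $\Pc$ just mentioned, and that $B_{h_\mu}$ is a tensor over $\Pc_D$.

\emph{The vector $m$.} Let $f$ be a basis of $\Pc_D$, and put $m=(m^{\rm p},bf)$. Extend $\bar G$ by the diagonal block $G_\mu$, the matrix of $B+B_{h_\mu}$ in this basis. It is positive definite for small $\mu$. There is a constant matrix $T_0$, acting only on the new components, with $L\eta=T_0m$. Put
\[
R=L_Gm-g_0-\mu G^{-1}T_0^{\top}\eta .
\]
By \eqref{conj} and \eqref{hmu},
\[
Gm\cdot R=-\sigma(1+h_\mu)+\sigma\df(B+B_{h_\mu})=0 .
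\]

\emph{The matrix $c$.} Since $1\in\Pc_D$, there is a constant vector $\mathbf w$, supported on the new components, with $\mathbf w\cdot Gm=b$. Let
\[
c_1=b^{-1}(R^{\rm p}\otimes\mathbf w-\mathbf w\otimes R^{\rm p}).
\]
Then $R-c_1Gm$ has no principal components and is orthogonal to $Gm$. Its other components form a vector $bK^2R'$, where $R'$ has entries in $\Pc_{D+j}$. Thus $f\cdot G_\mu R'=0$, and Lemma~\ref{l:koszul} gives an antisymmetric $c_2$ with $c_2f=G_\mu R'$. The matrix
\[
c=c_1+K^2G_\mu^{-1}c_2G_\mu^{-1}
\]
satisfies $c\,Gm=R$ and has entries in $K^2\Pc_j$. So $c=S\eta$ for a constant linear map $S$. The map $c_2\mapsto c_2f$ does not depend on $\mu$. Using a fixed right inverse on its range, we keep $S$ bounded as $\mu\to0$.

\emph{The equation for $c$.} Append to $m$ some components that vanish identically, with $\bar G$ the identity on them. Place a copy of $\eta$ in the entries of $c$ that join these components to one another. The identity $c\,Gm=R$ is unaffected, and now $S$ has a left inverse $S'$, which reads off these entries.

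Append one more zero component $m'$ in the same way. Let $\mathbf e'$ be the elementary antisymmetric matrix with entry $1$ in the row of $m'$ and the column of $m_*$. With $|c|^2=\sum_{i<j}c_{ij}^2$, define
\[
\Gamma(c,c)=|S'c|^2+|c-SS'c|^2,\qquad Tm=ST_0m+m'\mathbf e' .
\]
On our fields $Lc=SL\eta=Tm$ and $T^*c=T_0^\top\eta$. Hence $(v,p,m,c)$ solves \eqref{model} for every $\delta$, with parameters that do not depend on $\delta$. They stay in a compact set as $\mu\to0$. Fix a small $\mu$ and apply Theorem~\ref{t:lift} to obtain (a).

The elements of $\Pc$ are bounded. By Lemma~\ref{l:algebra} and \eqref{e0}, the quantities $bf$, $c$, $v$, $\Nc(v)/a$, and $1$ are all $O(ra)$. This gives (b).

Finally, perturb only $m'$ and the coefficient $c'$ of $\mathbf e'$. The row of $m'$ in the unperturbed $c$ is zero, and $T^*\mathbf e'$ is the unit vector in the place of $m'$. The effect on $m_*$ is the quadratic term $-c'm'$. So the linearization of \eqref{model} reduces to \eqref{coop}, which proves (c).
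\end{proof}

From now on, $M$ and $g$ are those of Theorem~\ref{t:periodic}.

\section{Blow-up in finite time}\label{s:blowup}

The field $u^0(0)$ is defined for $x\ne0$. We first compute how much energy concentrates at $x=0$.

\begin{lemma}\label{l:mass}
The fields $u^\delta(t)$ are bounded in $H$ and weakly continuous in $(t,\delta)\in\R\times[0,1]$. There is $\mathcal M>0$ such that, if $(t,\delta)\to(0,0)$ with $t/\sqrt{t^2+\delta^2}\to\varsigma$, then
\[
|u^\delta(t)|_H^2\to|u^0(0)|_H^2+\mathcal M(E_0-\varsigma).
\]
\end{lemma}

\begin{proof}
Let $r_0=(\sin^2t+\delta^2)^{1/12}$. If $r\le\frac12$ and $s\le r^2$, then $r\le2r_0$. Hence \eqref{outer} gives $e_1\lesssim1$ on $\{s>4r_0^2\}$. By \eqref{e0}, $|u^\delta|^2$ has the integrable majorant $Cs^{-\ell k}$ on that set. So $u^0(0)\in L^2$, and the integral over that set tends to $|u^0(0)|_H^2$.

On $\{s\le4r_0^2\}$ we have $r/r_0\to1$, $E\to E_0-\varsigma$, and $\chi\to0$ uniformly. The integral of $e_0$ over this set tends to zero. The substitution $x=r_0^2\xi$ shows that the integral of $e_1$ tends to
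\[
\int_{\R^d}\big(1+(|\xi|^2/2)^\ell\big)^{-d-1}\,d\xi .
\]
By Theorem~\ref{t:periodic}(b), the limit formula holds with $\mathcal M$ equal to this integral times $\mu^{-2}$ and the volume of a fibre. Boundedness follows by compactness and periodicity. Together with continuity away from $x=0$, it gives weak continuity, and in particular $u^0(0)\in H$.
\end{proof}

\begin{theorem}\label{t:blowup}
The field $u^0$ is a $\pi$-periodic Leray-Hopf solution on $\R$, analytic for $t\notin\pi\mathbb Z$. It satisfies $\|u^0(t)\|\to\infty$ as $t\to0$, and
\begin{equation}\label{jump}
\lim_{t\to0\mp}|u^0(t)|_H^2=|u^0(0)|_H^2+\mathcal M(E_0\pm1).
\end{equation}
The work of the force over a period exceeds the viscous dissipation:
\begin{equation}\label{anomaly}
\int_0^\pi(g,u^0)\,dt=\int_0^\pi\|u^0\|^2\,dt+\mathcal M .
\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{jump} is Lemma~\ref{l:mass} with $\delta=0$. Since $E_0>1$, no sequence $u^0(t_i)$ with $0\ne t_i\to0$ converges strongly. As $V$ is compactly embedded in $H$, this forces $\|u^0(t)\|\to\infty$.

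On $(0,\pi)$ the solution is smooth and satisfies the energy equality. Passing to the endpoints with \eqref{jump} gives \eqref{anomaly}, and in particular $u^0\in L^2_{\rm loc}(\R;V)$. Being bounded and weakly continuous in $H$, the field $u^0$ solves \eqref{NSE} in the sense of distributions across the times $\pi\mathbb Z$. At these times both the value and the right limit of the energy are below its left limit. So \eqref{EI} holds for every $t_0\notin\pi\mathbb Z$.
\end{proof}

Thus the time average of $u^0$ is a stationary statistical solution, in the sense of \cite{FMRT}, for which the mean energy inequality is strict.

\begin{corollary}\label{c:nonunique}
There are two distinct Leray-Hopf solutions on $\R$, with values in $\Aw$, that coincide for $t\le0$.
\end{corollary}

\begin{proof}
Continue $u^0|_{(-\infty,0]}$ by a Galerkin solution with datum $u^0(0)$. The result is a bounded Leray-Hopf solution for which \eqref{EI} holds at $t_0=0$. By \eqref{jump}, this is not the case for $u^0$.
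\end{proof}

\section{Global attractor}\label{s:attractor}

For $\delta>0$ the solution $u^\delta$ is smooth and periodic, so its orbit lies in $\Aw$.

\begin{theorem}\label{t:noncompact}
The weak global attractor $\Aw$ is not precompact in $H$ and is not bounded in $V$. No compact subset of $H$ attracts all bounded families of global smooth solutions.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:mass}, as $\delta\to0$ we have $u^\delta(0)\to u^0(0)$ weakly, while
\[
|u^\delta(0)|_H^2\to|u^0(0)|_H^2+\mathcal ME_0 .
\]
Hence no subsequence converges strongly, and the first two claims follow. A compact attracting set would contain all the periodic orbits $u^\delta$, which is impossible.
\end{proof}

To bound the dimension from below, we show that these orbits become more and more unstable.

\begin{lemma}\label{l:floquet}
For each $\delta>0$, system \eqref{coop} has a positive solution equal to $\exp(\Lambda_\delta t)$ times a $\pi$-periodic function. Moreover, $\Lambda_\delta\to\infty$ as $\delta\to0$.
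\end{lemma}

\begin{proof}
The coupling coefficients in \eqref{coop} are positive. So its period map on $C(\T^d;\R^2)$ is compact and strongly positive, and by the Krein-Rutman theorem it has a positive eigenfunction with a positive eigenvalue. This gives the solution.

Let $\varrho(x)$ be smooth and supported in $\{s\le\delta^{2/3}\}$, with $\int\varrho^2=1$ and $\int|\nabla\varrho|^2\lesssim\delta^{-2/3}$. For any positive function $f$, integrating by parts and completing the square gives
\[
\frac{d}{dt}\int\varrho^2\log f\ge\int\varrho^2\frac{Lf}{f}-\int\big|\nabla\varrho+\tfrac12\varrho v\big|^2-\gamma .
\]
Add these inequalities for $m'$ and $c'$, and integrate over a period. Since $m_*c'/m'+m'/c'\ge2\sqrt{m_*}$ and $|v|\lesssim r^{-6}\le\delta^{-1}$, we obtain
\[
\pi\Lambda_\delta\ge\int_{-\delta}^{\delta}\int\varrho^2\sqrt{m_*}\,dx\,dt-C\delta^{-2}.
\]
In the region of integration, $r$ is comparable to $\delta^{1/6}$ and $s\le r^4$. There $m_*\gtrsim\sqrt{e_1}\gtrsim\delta^{-d/6}$. So the integral is at least a constant times $\delta^{1-d/12}$, which dominates $\delta^{-2}$ because $d>36$.
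\end{proof}

\begin{theorem}\label{t:dimension}
For every $n$, the attractor $\Aw$ contains an embedded $n$-dimensional disc of smooth fields, each lying on a solution that is smooth for all negative times. Hence $\Aw$ has infinite topological, Hausdorff, and fractal dimension, in both the weak and the strong topology. No continuous map from $\Aw$ to a finite-dimensional space is injective.
\end{theorem}

\begin{proof}
Let $u'$ be the solution of the linearized NSE at $u^\delta$ given by Lemma~\ref{l:floquet} and Theorem~\ref{t:periodic}(c). It has zero pressure. Neither $u'$ nor $u^\delta$ depends on $z$ or has a component along $\partial_z$. Therefore
\[
\exp(-j^2t)\,u'\cos jz,\qquad j=0,1,2,\dots,
\]
are also divergence-free solutions of the linearized equations, and they lie in $H$. Their Floquet multipliers are $\exp(\pi(\Lambda_\delta-j^2))$. Choose $\delta$ with $\Lambda_\delta>n^2$. Then more than $n$ multipliers exceed one.

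For a large Sobolev index $\tau$, the time-$\pi$ map of \eqref{NSE} is smooth near its fixed point $u^\delta(0)$ in $H\cap H^\tau$, and its derivative there is compact. We apply the unstable manifold theorem for maps (see \cite{H}). It gives an embedded $C^1$ manifold, tangent to the spectral subspace of the multipliers of modulus greater than one, whose points have backward orbits converging to $u^\delta(0)$.

Each of these points lies on a bounded smooth solution on $(-\infty,0]$, which continues as a bounded Leray-Hopf solution for $t>0$. So the manifold is contained in $\Aw$, and it contains a closed $n$-disc. This disc is strongly compact, so the weak and strong topologies agree on it. The remaining claims follow, the last one from invariance of domain.
\end{proof}

Our argument does not decide whether the non-compact set $\Aw$ attracts in the strong topology. It also leaves open the smallest dimension of $M$ in which these phenomena occur.

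\begin{thebibliography}{99}

\bibitem{B} J. M. Ball, Continuity properties and global attractors of generalized semiflows and the Navier-Stokes equations, \emph{J. Nonlinear Sci.} 7 (1997).

\bibitem{BMR} D. Barbato, F. Morandin, and M. Romito, Smooth solutions for the dyadic model, \emph{Nonlinearity} 24 (2011).

\bibitem{BCR} W. Bruns, A. Conca, and T. R\"omer, Koszul homology and syzygies of Veronese subalgebras, \emph{Math. Ann.} 351 (2011).

\bibitem{C} A. Cheskidov, Blow-up in finite time for the dyadic model of the Navier-Stokes equations, \emph{Trans. Amer. Math. Soc.} 360 (2008), 5101--5120.

\bibitem{CDP} A. Cheskidov, M. Dai, and S. Palasek, Cascade mechanisms for Navier-Stokes blow-up, arXiv:2609.26790.

\bibitem{CF} A. Cheskidov and C. Foias, On global attractors of the 3D Navier-Stokes equations, \emph{J. Differential Equations} 231 (2006).

\bibitem{CFT} P. Constantin, C. Foias, and R. Temam, Attractors representing turbulent flows, \emph{Mem. Amer. Math. Soc.} 53 (1985).

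\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009).

\bibitem{EM} D. Ebin and J. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, \emph{Ann. of Math.} 92 (1970).

\bibitem{FMRT} C. Foias, O. Manley, R. Rosa, and R. Temam, \emph{Navier-Stokes Equations and Turbulence}, Cambridge University Press, 2001.

\bibitem{FT} C. Foias and R. Temam, The connection between the Navier-Stokes equations, dynamical systems, and turbulence theory, in \emph{Directions in Partial Differential Equations}, Academic Press, 1987.

\bibitem{GKK} D. Greb, S. Kebekus, and S. Kov\'acs, Extension theorems for differential forms and Bogomolov-Sommese vanishing on log canonical varieties, \emph{Compos. Math.} 146 (2010); arXiv:0808.3647.

\bibitem{H} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

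\bibitem{K} J. Koll\'ar, \emph{Lectures on Resolution of Singularities}, Princeton University Press, 2007.

\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{M} A. I. Malcev, On a class of homogeneous spaces, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 13 (1949).

\bibitem{N1} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954).

\bibitem{N2} J. Nash, Analyticity of the solutions of implicit function problems with analytic data, \emph{Ann. of Math.} 84 (1966).

\bibitem{O} OpenAI, Finite time blowup for Navier-Stokes, manuscript, September 2026.

\bibitem{P} S. Palasek, Finite-time blow-up in an elementary model of the 3D Navier-Stokes equations, arXiv:2605.13827.

\bibitem{R} R. Rosa, Asymptotic regularity conditions for the strong convergence towards weak limit sets and weak attractors of the 3D Navier-Stokes equations, \emph{J. Differential Equations} 229 (2006).

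\bibitem{Sc} K. Schm\"udgen, The $K$-moment problem for compact semi-algebraic sets, \emph{Math. Ann.} 289 (1991).

\bibitem{Se} A. Seidenberg, Derivations and integral closure, \emph{Pacific J. Math.} 16 (1966).

\bibitem{T1} T. Tao, Finite time blowup for an averaged three-dimensional Navier-Stokes equation, \emph{J. Amer. Math. Soc.} 29 (2016).

\bibitem{T2} T. Tao, On the universality of the incompressible Euler equation on compact manifolds, arXiv:1707.07807.

\bibitem{T3} T. Tao, On the universality of the incompressible Euler equation on compact manifolds, II. Non-rigidity of Euler flows, arXiv:1902.06313.

\bibitem{TL} F. Torres de Lizaur, Chaos in the incompressible Euler equation on manifolds of high dimension, \emph{Invent. Math.} 228 (2022).

\bibitem{Z} Z. Zhang, Sharp regularity thresholds for viscous Katz-Pavlovi\'c dyadic models, arXiv:2609.21312.

\end{thebibliography}
\end{document}
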